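\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{theorem}

\newcommand{\IR}{{\mathbb{R}}}
\newcommand{\IC}{{\mathbb{C}}}
\newcommand{\IZ}{{\mathbb{Z}}}
\newcommand{\IP}{{\mathbb{P}}}
\newcommand{\IE}{{\mathbb{E}}}
\newcommand{\ep}{{\varepsilon}}
\newcommand{\ph}{{\varphi}}
\newcommand{\rh}{{\varrho}}
\newcommand{\de}{{\delta}}
\newcommand{\al}{{\alpha}}
\newcommand{\ga}{{\gamma}}
\newcommand{\om}{{\omega}}
\newcommand{\La}{{\Lambda}}
\newcommand{\Ga}{{\Gamma}}
\newcommand{\foh}{{\mathfrak{h}}}
\newcommand{\sk}{{\,|\,}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\eop}{\hfill$\square$\medskip}

\theoremstyle{change}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{beme}[satz]{Remarks}

\begin{document}
\title{A single-scale proof of localization on a quantum graph
with random edge potentials}
\author{Claude}
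\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the theorem of Exner,
Helm and Stollmann on spectral and dynamical localization at the bottom
of the spectrum of a random cubic-lattice quantum graph. It uses
monotonicity of finite matrices and a maximum principle on a ball of
fixed size. The single site measure only has to be H\"older continuous,
and dynamical localization is obtained with exponential weights.
\end{abstract}

\section{Introduction}

Most proofs of localization in dimension greater than one follow one of
two routes: the multiscale analysis of \cite{FS83,DK89}, or the
fractional moment method of \cite{AM93,ASFH01}. Near the bottom of the
spectrum, both usually start from a bound on the probability of low
eigenvalues, combined with a Combes-Thomas estimate. Both also need a
further argument that leads from resolvents to eigenfunctions and
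dynamics.

For the cubic-lattice quantum graph with a random potential on the edges,
localization was proved by Exner, Helm and Stollmann \cite{EHS07}, who
verified the hypotheses of the multiscale scheme of \cite{Sto01}. Sabri
\cite{Sa14} removed their assumption on the tail of the single site
measure by proving Lifshitz-type asymptotics, and obtained dynamical
localization of every polynomial order. Schubert \cite{Sch12} treated more
general graphs. These proofs are multiscale as well. Klopp and Pankrashkin
\cite{KP08} studied a different model, with random vertex couplings having
a bounded density. They reduced it to a discrete operator and applied the
criteria of \cite{ASFH01}. Further results on the same graph can be found
in \cite{KP09,MS26}.

Our aim is a proof of the theorem of \cite{EHS07} that can be given in full
in a few pages. It needs no induction on scales, no Combes-Thomas or
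Lifshitz tail estimate, no generalized eigenfunctions and no
infinite-volume limit. Apart from basic facts on self-adjoint operators
and on $W_2^1(0,1)$, the only result we quote is the RAGE theorem.

Let us describe the model. The graph $\Ga\subset\IR^d$, $d\ge1$, has the
vertex set $\IZ^d$. Its edges are the unit segments between neighbours
$v\sim w$, each identified with $[0,1]$. We work in
$L_2(\Ga)=\bigoplus_e L_2(0,1)$. The space $W_2^1(\Ga)$ consists of the
functions $f=(f_e)$ that are continuous at the vertices and satisfy
$\sum_e\|f_e\|^2_{W_2^1(0,1)}<\infty$. The operator $H=H(\om)$ is the one
associated with the form
\[
 \foh(f,g)=\sum_e\big[(f_e'\sk g_e')+\om_e(f_e\sk g_e)\big],
 \qquad D(\foh)=W_2^1(\Ga).
\]
Thus it acts as $-f_e''+\om_ef_e$ on the edges, with Kirchhoff conditions
at the vertices. The $\om_e$ are independent, with a common law $\mu$ whose
support is $[q_-,q_+]$. We assume that for some $\al\in(0,1]$
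\begin{equation}\label{hoelder}
 \mu(J)\le C_\mu|J|^\al\qquad\text{for all intervals }J .
\end{equation}

We write $|x|$ for the $\ell_1$-norm on $\IR^d$, and $|X|$ for the
corresponding multiplication operator. The choice of norm affects only
constants. For $x\in\IZ^d$, let $\chi_x$ be the characteristic function of
the part of $\Ga$ in the unit cube centered at $x$, so that
$\sum_x\chi_x=1$ almost everywhere. Finally, $P_J$ is the spectral
projection of $H$ for the set $J$.

\section{The results and the plan of the proof}

Almost surely $[q_-,q_+]\subset\sigma(H)\subset[q_-,\infty)$, see
\cite{EHS07,Sa14}. We do not use this fact, but it shows that the following
statements are not empty.

\begin{satz}[Spectral localization]\label{spec}
There are $\ep,\ga>0$ such that almost surely the spectrum of $H(\om)$ in
$I:=[q_-,q_-+\ep]$ is pure point, and every eigenfunction $u$ with
eigenvalue in $I$ satisfies, with some $C_u<\infty$,
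\[
 \|\chi_xu\|\le C_u\,e^{-\ga|x|}\qquad(x\in\IZ^d).
\]
\end{satz}

\begin{satz}[Strong dynamical localization]\label{dyn}
With the same $I$ and $\ga$, for every compact $K\subset\Ga$,
\[
 \IE\Big\{\sup_\eta\big\|e^{\ga|X|}\eta(H(\om))\chi_K\big\|\Big\}<\infty,
\]
where $\eta$ runs through the Borel functions with $|\eta|\le1$ that vanish
outside $I$. In particular, for every $p\ge0$, every bounded Borel function
$\eta$ supported in $I$ and every interval $J\subset I$,
\[
 \IE\big\{\||X|^p\eta(H)\chi_K\|\big\}<\infty,\qquad
 \IE\Big\{\sup_{t}\||X|^pe^{-itH}P_J\chi_K\|\Big\}<\infty .
\]
\end{satz}

These statements contain Theorems 2.1 and 2.2 of \cite{EHS07}. There it is
assumed in addition that $\mu([q_-,q_-+h])\le h^\tau$ for small $h$, with
some $\tau>d/2$, and the weights are polynomial.

The proof runs as follows. Solving the equation on each edge turns $H-E$
into a nearest-neighbour matrix $M$ on $\IZ^d$, which increases with the
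$\om_e$ and decreases with $E$. Monotonicity in $\om$ gives a \emph{Wegner
estimate}, in the form of a bound on fractional moments of the Green
function of $M$.

The \emph{initial estimate} rests on one observation. If
$0\le E-q_-\le L^{-2}$, then a maximum principle holds on a ball of radius
$L$ for \emph{every} $\om$, so there are no bad configurations to exclude.
The value of a solution at the center is bounded by an average over random
walks, and each edge that a walk uses damps it by an independent factor. A
walk has to use $L$ different edges to leave the ball, so the mean damping
is exponential in $L$. Iterating this with one fixed $L$ gives
\emph{exponential decay of the Green function} at each fixed energy.

Finally we cut $I$ into short intervals $J_j$ and estimate
$\sum_j\|\chi_xP_{J_j}\|\,\|\chi_yP_{J_j}\|$. The two factors are bounded
by independent quantities, attached to balls around $x$ and $y$.
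Monotonicity in $E$ shows that the first has a moderate sum over $j$, while
the second is small in the mean for every $j$. Both theorems follow from
this one estimate.

\begin{beme}
{\rm (a) Several ingredients are known, and we prove them in the form
needed. The passage to the vertices is standard \cite{Ex97} and was used
for localization in \cite{KP08}. Lemma \ref{mono} is Stollmann's lemma
\cite{Sto00}. The decoupling across a layer in Section \ref{sdecay} is
the one behind the finite-volume criteria of \cite{ASFH01}. Estimating the
mean survival probability of a walk through its range is classical, see
\cite{Sz98}. The sum in Theorem \ref{corr} is a version of the
eigenfunction correlator of \cite{Ai94}.\\
(b) Two independent boxes were used to pass from fixed-energy bounds to
localization in \cite{ETV11,ESS14,Ch12}; see also \cite{GK01}. Section
\ref{scorr} is a variant of this idea that works directly with the
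spectral projections of $H$. This variant, and the use of the maximum
principle in place of the Lifshitz and Combes-Thomas estimates, are the two
shortcuts for which we know no earlier source.}
\end{beme}

\section{The proofs}

After adding a constant to $H$ we may assume that $q_-=0$. All energies $E$
lie in $[0,1]$. We fix $s:=\al/2$, and use freely that $(\sum a_i)^s\le\sum
a_i^s$ for $a_i\ge0$. The positive constants $c$ and $C$ depend only on $d$
and $\mu$, and $C$ may change from line to line. We put
\[
 B_R(x):=\{v\in\IZ^d:|v-x|\le R\},\qquad S_R(x):=\{v\in\IZ^d:|v-x|=R\}.
\]
An edge \emph{touches} a set of vertices if it has an endpoint in that set.

\subsection{Reduction to the vertices}

For $t>-\pi^2$ and $\xi\in\IC^2$, let $u_{t,\xi}$ be the solution of
$-u''+tu=0$ with $(u(0),u(1))=\xi$. If $f\in W_2^1(0,1)$ has the boundary
values $\zeta$, integration by parts gives
\begin{equation}\label{parts}
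 (f'\sk u_{t,\xi}')+t(f\sk u_{t,\xi})=(D(t)\zeta\sk\xi),\qquad
 D(t):=\begin{pmatrix}a(t)&-b(t)\\-b(t)&a(t)\end{pmatrix},
\end{equation}
where
\[
 a(t)=\sqrt t\,\coth\sqrt t,\qquad
 b(t)=\frac{\sqrt t}{\sinh\sqrt t}
 =\prod_{n\ge1}\Big(1+\frac t{\pi^2n^2}\Big)^{-1}.
\]
The product shows that $b$ is positive and strictly decreasing.

By compactness, $c\|\xi\|^2\le\|u_{t,\xi}\|^2\le C\|\xi\|^2$ for
$t\in[-2,q_++1]$. Since $t>-\pi^2$, the function $u_{t,\xi}$ minimizes
$\|f'\|^2+t\|f\|^2$ among all $f$ with boundary values $\xi$, and the
minimum is $(D(t)\xi\sk\xi)$. Taking $f=u_{t+\de,\xi}$ we get
$(D(t+\de)\xi\sk\xi)\ge(D(t)\xi\sk\xi)+\de\|f\|^2$. Hence
\begin{equation}\label{incr}
 D(t+\de)\ge D(t)+c\de\qquad(-2\le t\le t+\de\le q_++1).
\end{equation}
In particular, $a$ is increasing on this interval.

Let $M=M(\om,E)$ be the operator on $\ell_2(\IZ^d)$ given by
\[
 (M\ph)(v)=\sum_{w\sim v}
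 \big[a(\om_{vw}-E)\,\ph(v)-b(\om_{vw}-E)\,\ph(w)\big].
\]
It is the sum of the blocks $D(\om_e-E)$, each acting on the two endpoints
of $e$, and $\|M\|\le C$. For finite $\La\subset\IZ^d$, the matrix
$M_\La:=1_\La M1_\La$ on $\ell_2(\La)$ depends only on the edges touching
$\La$. Its inverse, extended by zero to $\ell_2(\IZ^d)$, is denoted by
$G_\La$. The next lemma is the only link between $H$ and $M$ that we need.

\begin{lemma}\label{local}
Let $J\subset[0,1]$ be an interval of length $\rh$, let $E\in J$, and let
$B=B_R(x)$ with $R\ge1$. If $M_B$ is invertible at the energy $E$, then
\[
 \|\chi_xP_J\|\le C\big(\rh\,\|G_B\|+\|1_{B_1(x)}G_B1_{S_R(x)}\|\big).
\]
\end{lemma}
\textbf{Proof:} Let $f=P_Jf$ be a unit vector and $g:=(H-E)f$, so that
$\|g\|\le\rh$. Let $\ph$ be the restriction of $f$ to $\IZ^d$. As
$\|f'\|^2\le\foh(f,f)\le1$, the Sobolev inequality on the edges gives
$\|\ph\|\le C$.

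Let $u_v\in W_2^1(\Ga)$ have the vertex values $\de_v$ and solve
$-u''+(\om_e-E)u=0$ on every edge $e$. By (\ref{parts}),
\[
 (M\ph)(v)=\foh(f,u_v)-E(f\sk u_v)=(g\sk u_v).
\]
Since $u_v$ is supported on the edges at $v$ and $\|u_v\|\le C$, it follows
that $\|M\ph\|\le C\rh$. Now
\[
 1_B\ph=G_BM\ph-G_B\,1_BM1_{B^c}\ph,
\]
and $1_BM1_{B^c}\ph$ is supported in $S_R(x)$. Therefore
\[
 \|1_{B_1(x)}\ph\|\le C\rh\,\|G_B\|+C\|1_{B_1(x)}G_B1_{S_R(x)}\|.
\]
On an edge $e$ put $t=\om_e-E\ge-1$, and let $\xi$ be the boundary values
of $f_e$. Then $w=f_e-u_{t,\xi}$ vanishes at both ends and solves
$-w''+tw=g_e$, so $(\pi^2-1)\|w\|\le\|g_e\|$. Applied to the edges at $x$,
this yields $\|\chi_xf\|\le C\|1_{B_1(x)}\ph\|+C\rh$. The last term is
absorbed because $1\le\|M_B\|\,\|G_B\|\le C\|G_B\|$. \eop

\subsection{A Wegner estimate}

Here we show that averaging over a set $F$ of edges controls the Green
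function between their endpoints, whatever the potential is elsewhere. We
write $\IP_F$ and $\IE_F$ for integration over $(\om_e)_{e\in F}$ alone.

\begin{satz}[Wegner estimate]\label{wegner}
Let $E\in[0,1]$ and let $\La$ be finite. Then $M_\La$ is almost surely
invertible. If $F$ is a finite set of edges and $V$ is the set of their
endpoints, then almost surely
\[
 \IE_F\,\|1_VG_\La1_V\|^s\le C|F|^2 .
\]
\end{satz}
We first prove Stollmann's lemma for matrices. Let $\one=(1,\dots,1)$.

\begin{lemma}\label{mono}
Let $A(q)$, $q\in[-1,q_++1]^F$, be a continuous family of Hermitian
$n\times n$ matrices that is nondecreasing in each $q_e$. Suppose that
$A(q+\de\one)\ge A(q)+c\de$ whenever $\de\ge0$ and both sides are defined.
Then for $0<\de\le1$,
\[
 \mu^{\otimes F}\{q: A(q)\text{ has an eigenvalue in }(-c\de,c\de)\}
 \le Cn|F|\,\de^\al .
\]
\end{lemma}
\textbf{Proof:} Let $\lambda(q)$ be the $k$-th eigenvalue. By the min-max
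principle it has the same monotonicity properties as $A$. So
$|\lambda(q)|<c\de$ implies $\lambda(q-\de\one)<0<\lambda(q+\de\one)$. Go
from $q-\de\one$ to $q+\de\one$ by raising the coordinates by $2\de$, one
at a time and in a fixed order. At some step $\lambda$ passes from a
nonpositive to a positive value. When the other coordinates are fixed, the
values of $q_e$ for which this happens at the step $e$ form a set of
diameter at most $2\de$, by monotonicity. Apply (\ref{hoelder}) and sum
over $e$ and $k$. \eop

\noindent\textbf{Proof of Theorem \ref{wegner}:} By (\ref{incr}) the lemma
applies to $M_\La$ as a function of the variables on all edges touching
$\La$. Letting $\de\to0$ proves the first claim.

For the second claim put $T=\La\cap V$ and $U=\La\setminus V$. Almost
surely $M_\La$ and $M_U$ are invertible, and then the Schur complement
formula gives
\[
 1_TG_\La1_T=A^{-1},\qquad A:=M_T-1_TMG_UM1_T .
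\]
No edge of $F$ touches $U$, so the second term of $A$ does not depend on
$(\om_e)_{e\in F}$. Every vertex of $T$ lies on an edge of $F$, so by
(\ref{incr}) the lemma applies to $A$, with $n\le2|F|$. It yields
$\IP_F\{\|A^{-1}\|>r\}\le C|F|^2r^{-\al}$ for $r\ge1/c$. Since $s<\al$,
integration against $sr^{s-1}dr$ completes the proof. \eop

\subsection{The initial estimate}

The following maximum principle is the source of all decay, and it is the
step that confines us to the bottom of the spectrum.

\begin{satz}[Initial estimate]\label{initial}
There is $\theta\in(0,1)$, depending only on $\mu$, with the following
property. Let $x\in\IZ^d$, let $L\ge1$ be an integer and let $0\le E\le
L^{-2}$. Then there is a random variable $Z\ge0$ with $\IE Z\le\theta^L$,
depending only on the edges with both endpoints in $B_L(x)$, such that
\[
 |\ph(x)|\le2Z\max_{S_L(x)}|\ph|
\]
for every $\ph$ that satisfies, at each $v\in B_{L-1}(x)$, either
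$(M\ph)(v)=0$ or $\ph(v)=0$.
\end{satz}
\textbf{Proof:} Put $k=\sqrt E$ and $r_e=b(\om_e-E)/b(-E)\in(0,1]$. As $b$
is continuous and strictly decreasing and $\mu(\{0\})=0$,
\[
 \IE\,r_e\le\theta:=\max_{0\le E'\le1}\int\frac{b(q-E')}{b(-E')}\,d\mu(q)<1 .
\]
Moreover $a(\om_e-E)\ge a(-E)=b(-E)\cos k>0$. Hence either alternative in
the hypothesis implies
\begin{equation}\label{sub}
 |\ph(v)|\le\frac1{2d\cos k}\sum_{w\sim v}r_{vw}\,|\ph(w)|
 \qquad(v\in B_{L-1}(x)).
\end{equation}

To remove the factor $1/\cos k$, we divide by the free solution
$h(v):=\cos\big(k\sum_i(v_i-x_i)\big)$. It satisfies $\sum_{w\sim
v}h(w)=2d\,h(v)\cos k$, and $\frac12<\cos1\le h\le1$ on $B_L(x)$ because
$kL\le1$. Thus
\[
 p(v,w):=\frac{h(w)}{2d\,h(v)\cos k}\qquad(v\in B_{L-1}(x),\ w\sim v)
\]
are positive transition probabilities, and they do not depend on $\om$. For
$u=|\ph|/h$, inequality (\ref{sub}) reads
\[
 u(v)\le\sum_{w\sim v}p(v,w)\,r_{vw}\,u(w).
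\]
Let $(Y_n)$ be the walk with these transition probabilities started at $x$,
and let $\mathsf E$ be its expectation. It reaches $S_L(x)$ at an almost
surely finite time $\nu$. Iterate the last inequality up to the time
$\min\{\nu,N\}$ and let $N\to\infty$. By bounded convergence,
\[
 |\ph(x)|=u(x)\le Z\max_{S_L(x)}u\le2Z\max_{S_L(x)}|\ph|,\qquad
 Z:=\mathsf E\prod_{n<\nu}r_{Y_nY_{n+1}} .
\]
Every path from $x$ to $S_L(x)$ contains $L$ distinct edges. Keep one
factor for each of them and bound all other factors by $1$. Independence
and Fubini's theorem then give $\IE Z\le\theta^L$. \eop

\subsection{Decay of the Green function}\label{sdecay}

The two preceding estimates are now combined on one fixed scale.

\begin{satz}[Decay at fixed energy]\label{decay}
There are $\ep\in(0,1]$ and $m>0$ such that for all $E\in[0,\ep]$, all
finite $\La$ and all $x,y\in\IZ^d$,
\[
 \IE\,|G_\La(x,y)|^s\le Ce^{-m|x-y|}.
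\]
\end{satz}
\textbf{Proof:} Let $L\ge1$ be an integer, to be chosen below, and fix
$E\in[0,L^{-2}]$. Put
\[
 g(n):=\sup\big\{\IE|G_\La(x,y)|^s:\ \La\text{ finite},\ |x-y|\ge n\big\}.
\]
Theorem \ref{wegner}, with $F$ consisting of one edge at $x$ and one at
$y$, shows that $g(0)\le C$.

Let $x,y\in\La$ with $|x-y|\ge n+L+2$, where $n\ge0$. All balls and spheres
below are centered at $x$. Set
\[
 \La':=\La\setminus B_{L+1},\qquad \ph:=G_\La\de_y,\qquad
 \psi:=G_{\La'}\de_y .
\]
On $B_{L-1}$ we have $M\ph=0$ inside $\La$ and $\ph=0$ outside $\La$, so
Theorem \ref{initial} applies to $\ph$. Next,
$M_\La\psi=\de_y+1_{\La\cap S_{L+1}}M1_{S_{L+2}}\psi$, and hence
\[
 \ph=\psi-G_\La1_{S_{L+1}}M1_{S_{L+2}}\psi .
\]
Let $F$ be the set of edges between $S_L$ and $S_{L+1}$. Its set of
endpoints is $V=S_L\cup S_{L+1}$. Since $\psi$ vanishes on $S_L$, we obtain
\begin{equation}\label{three}
 |G_\La(x,y)|\le2Z\max_{S_L}|\ph|
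 \le C\cdot Z\cdot\|1_VG_\La1_V\|\cdot\sum_{w\in S_{L+2}}|G_{\La'}(w,y)| .
\end{equation}
Here $Z$ depends only on the edges inside $B_L$, and the last sum depends
only on the edges touching $\La'$. These two sets of edges are disjoint
from each other and from $F$.

Raise (\ref{three}) to the power $s$ and integrate over $F$ first, using
Theorem \ref{wegner}. The two remaining factors are independent. We have
$\IE Z^s\le\theta^{sL}$ by Jensen's inequality, and $|w-y|\ge n$ for $w\in
S_{L+2}$. As $|F|$ and $|S_{L+2}|$ are at most $CL^d$, it follows that
\[
 g(n+L+2)\le CL^{3d}\theta^{sL}\,g(n),
\]
with $C$ independent of $L$ and $E$. Choose $L$ with
$CL^{3d}\theta^{sL}\le\frac12$. The claim follows with $\ep=L^{-2}$ and
$m=(\log2)/(L+2)$. \eop

\subsection{From fixed energies to spectral projections}\label{scorr}

From now on $I=[0,\ep]$, with $\ep$ from Theorem \ref{decay}. The next
estimate treats all energies in $I$ at once.

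\begin{satz}[Correlator estimate]\label{corr}
There is $\ga>0$ with the following property. For all $x,y\in\IZ^d$ there
are a nonrandom partition of $I$ into intervals $J_1,\dots,J_N$ and a
random variable $Q(x,y)$ such that
\[
 \sum_{j=1}^N\|\chi_xP_{J_j}\|\,\|\chi_yP_{J_j}\|\le Q(x,y)\quad\text{a.s.},
 \qquad \IE\,Q(x,y)\le Ce^{-2\ga|x-y|}.
\]
\end{satz}
\textbf{Proof:} If $|x-y|<6$, take $N=1$ and $Q=1$. Otherwise put
\[
 R:=\lfloor|x-y|/2\rfloor-1,\qquad N:=\lceil e^{mR}\rceil,\qquad
 \rh:=\ep/N .
\]
Divide $I$ into $N$ consecutive intervals $J_j$ of length $\rh$, with
midpoints $E_j$. For $z\in\{x,y\}$ let $G_{z,j}$ be $G_{B_R(z)}$ at the
energy $E_j$, and set
\[
 W'_{z,j}:=\min\{1,\rh\|G_{z,j}\|\},\qquad
 W''_{z,j}:=\min\{1,\|1_{B_1(z)}G_{z,j}1_{S_R(z)}\|\},
\]
and $W_{z,j}:=W'_{z,j}+W''_{z,j}$. Lemma \ref{local} and the trivial bound
$\|\chi_zP_{J_j}\|\le1$ give $\|\chi_zP_{J_j}\|\le CW_{z,j}$. So we may take
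$Q(x,y):=C^2\sum_jW_{x,j}W_{y,j}$. Since $|x-y|\ge2R+2$, no edge touches
both $B_R(x)$ and $B_R(y)$. By independence,
\begin{equation}\label{product}
 \IE\,Q(x,y)\le C\Big(\sum_j\IE W_{x,j}\Big)\max_j\IE W_{y,j}.
\end{equation}

To bound the single terms we use $\min\{1,r\}\le r^s$. Theorem
\ref{wegner}, with $F$ the set of edges touching $B_R(z)$, and Theorem
\ref{decay} give
\begin{equation}\label{single}
 \IE W'_{z,j}\le CR^{2d}\rh^s\le CR^{2d}e^{-smR},\qquad
 \IE W''_{z,j}\le CR^de^{-mR}.
\end{equation}
In particular $\sum_j\IE W''_{x,j}\le CR^d$, by the choice of $N$.

The sum of the $W'_{x,j}$ is bounded deterministically. Let $\lambda(E)$ be
the $k$-th eigenvalue of $M_{B_R(x)}$. By (\ref{incr}) and the min-max
principle, $|\lambda(E_i)-\lambda(E_j)|\ge c\rh|i-j|$. If $i$ minimizes
$|\lambda(E_i)|$, then $|\lambda(E_j)|\ge\frac12c\rh|i-j|$ for all $j$.
Hence
\[
 \sum_j\min\Big\{1,\frac{\rh}{|\lambda(E_j)|}\Big\}
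 \le1+\frac4c\sum_{n=1}^N\frac1n\le CR .
\]
Now $\|G_{x,j}\|$ is the largest of the numbers $1/|\lambda(E_j)|$, and
there are at most $CR^d$ eigenvalues. Summing over them we get
$\sum_jW'_{x,j}\le CR^{d+1}$.

Inserting these bounds into (\ref{product}) yields $\IE\,Q(x,y)\le
CR^{3d+1}e^{-smR}$. As $R\ge(|x-y|-3)/2$, the claim follows with
$\ga=sm/8$. \eop

\subsection{Conclusion of the proof}

It remains to read off the two theorems. By Theorem \ref{corr}, the random
variables
\[
 A_y:=\sum_xe^{\ga|x-y|}Q(x,y)
\]
satisfy $\IE A_y\le C$. Fix $\om$ in the set of full measure on which every
$A_y$ is finite and the first inequality of Theorem \ref{corr} holds for
all $x,y$.

\medskip\noindent\textbf{Proof of Theorem \ref{dyn}:} Let $\eta$ be a Borel
function with $|\eta|\le1$ that vanishes outside $I$. Then
$\eta(H)=\sum_jP_{J_j}\eta(H)P_{J_j}$, and so
\begin{equation}\label{kernel}
 \|\chi_x\eta(H)\chi_y\|\le Q(x,y).
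\end{equation}
Consequently,
\[
 \|e^{\ga|X|}\eta(H)\chi_y\|\le\sum_xe^{\ga(|x|+1)}Q(x,y)
 \le e^{\ga(|y|+1)}A_y .
\]
The right-hand side is integrable and does not depend on $\eta$, and $K$ is
covered by finitely many unit cubes. This proves the first assertion. The
others follow since $|X|^pe^{-\ga|X|}$ is bounded. \eop

\noindent\textbf{Proof of Theorem \ref{spec}:} Let $u$ be a normalized
eigenfunction with eigenvalue in $I$, and choose $y$ with $\chi_yu\ne0$.
Each partition in Theorem \ref{corr} has an interval $J_j$ with
$u=P_{J_j}u$. Therefore
\[
 \|\chi_xu\|\,\|\chi_yu\|\le Q(x,y)\le A_ye^{\ga|y|}\,e^{-\ga|x|},
\]
which is the asserted decay.

To exclude continuous spectrum we use the RAGE theorem in the following
form \cite[Sect.~5.2]{Te14}: if $\Pi$ is bounded, $\Pi(H+i)^{-1}$ is
compact and $g$ lies in the continuous subspace of $H$, then
\[
 \lim_{T\to\infty}\frac1T\int_0^T\|\Pi e^{-itH}g\|^2\,dt=0 .
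\]
It applies to $\Pi_n=\sum_{|x|\le n}\chi_x$, because $(H+i)^{-1}$ maps
$L_2(\Ga)$ boundedly into $W_2^1(\Ga)$, and $W_2^1(0,1)$ is compactly
embedded in $L_2(0,1)$.

Let $I_c$ be the set $I$ with the countably many eigenvalues of $H$
removed, and let $g=P_{I_c}\chi_yf$ with $\|f\|\le1$. Using (\ref{kernel})
with $\eta(\lambda)=e^{-it\lambda}1_{I_c}(\lambda)$, we find
\[
 \|g\|=\|e^{-itH}g\|\le\|\Pi_ne^{-itH}g\|+\sum_{|x|>n}Q(x,y).
\]
Take the lower limit as $t\to\infty$ and then let $n\to\infty$. This gives
$g=0$. Hence $P_{I_c}\chi_y=0$ for all $y$, that is, $P_{I_c}=0$, and the
spectrum in $I$ is pure point. \eop

\end{document}
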